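\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fil}{Fil}
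\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\coh}{H}

\begin{document}
\title[Mordell--Weil ranks in non-abelian towers]{Mordell--Weil ranks in non-abelian towers of complex function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety without isotrivial factor over the function field $K$ of a complex curve. We prove that $\rank A(F)=o([F:K])$ in every finitely ramified pro-$\ell$ extension of $K$ whose Galois group has an open subgroup with infinite abelianization. This includes the maximal pro-$\ell$ extension unramified outside a finite set, where the rank can be unbounded. The same holds for prime-to-$p$ extensions, for a set of primes $p$ of positive density. We also bound the rank in terms of the gonality of $F$.
\end{abstract}
\maketitle

\section{Main Results}

Let $K$ be the function field of a smooth projective connected curve $X$ over $\C$, and let $S$ be a finite set of points of $X$. Let $A$ be an abelian variety over $K$ \emph{without isotrivial factor}: no non-zero abelian subvariety of $A_{\overline K}$ is defined over $\C$. By the Lang--N\'eron theorem, $A(F)$ is finitely generated for each finite extension $F/K$. If $F/K$ is unramified outside $S$, the Ogg--Shafarevich bound gives
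\begin{equation}\label{e:linear}
\rank A(F)=O([F:K]).
\end{equation}
Our purpose is to replace $O$ by $o$ in a large class of non-abelian towers.

\subsection{Notation}
Let $K_S$ be the maximal extension of $K$ unramified outside $S$. For a prime $p$, let $K_S^{(p')}$ be the compositum of its finite Galois subextensions of degree prime to $p$. For a finite extension $F/K$, let $\gon(F)$ be the least degree of a non-constant function in $F$, and let $\nu(F)$ be the number of primes dividing the degree of the Galois closure of $F/K$.

\subsection{The growth problem}\label{su:problem}
Silverman \cite{sil} asked how fast the rank of an elliptic curve can grow in an unramified abelian tower. Ellenberg \cite{ell} extended the problem to Galois towers with fixed branch locus. Their improvements on \eqref{e:linear} come from the Galois group of a non-closed field of constants. P\'al \cite{pal} sharpened them by Hodge theory, but over $\C$ his bound is still linear in the degree.

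The abelian case was recently settled by Dolce and Tropeano. Under our hypothesis, they prove that $A$ has a finitely generated group of points over the maximal abelian subextension of $K_S/K$ \cite[Theorem A]{dt}. They also show that boundedness fails for non-abelian towers: there is a non-isotrivial elliptic curve over $\C(z)$ whose rank tends to infinity in a pro-$2$ extension unramified outside six points \cite[\S6.3]{dt}. What remains is the rate of growth:
$$\textit{Does $\rank A(F)/[F:K]$ tend to zero in a non-abelian tower?}$$
To our knowledge this was open even for elliptic curves and for towers with the $\ell$-adic Heisenberg group as Galois group.

\subsection{The main theorem}
In \S\ref{s:pre} we attach to $(A,S)$ a set $\cP$ of primes. It consists of all but finitely many of the primes that split completely in a certain number field, so it has positive density. If $A$ is an elliptic curve, then $\cP$ contains all large primes.

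\begin{theorem}\label{t:tower}
Let $L/K$ be a Galois extension unramified outside $S$, with group $\Gamma$. Assume that
\begin{enumerate}
\item[(a)] the order of $\Gamma$ is prime to some $p\in\cP$, and
\item[(b)] some open subgroup of $\Gamma$ has infinite abelianization.
\end{enumerate}
Then for each $\varepsilon>0$ there is a finite subextension $F_0$ of $L/K$ such that
$$\rank A(F)\le\varepsilon\,[F:K]$$
for every finite subextension $F$ of $L/K$ containing $F_0$.
\end{theorem}

Condition (a) holds for all pro-$\ell$ groups and all compact $\ell$-adic Lie groups, whatever the prime $\ell$. The theorem therefore applies to all infinite solvable pro-$\ell$ towers, and to all $\ell$-adic Lie towers whose Lie algebra is not perfect. It also applies to the maximal pro-$\ell$ subextension of $K_S$ and to $K_S^{(p')}$ for $p\in\cP$, as soon as these are infinite. In particular, the curve of \cite[\S6.3]{dt} has unbounded but sublinear rank in the maximal pro-$2$ tower.

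The theorem has no analogue in positive characteristic. The curve $y^2=x(x+1)(x+z^2)$ has rank $2\cdot3^n-2$ over $\overline\F_5(z^{1/3^n})$ (see \cite{ulm14} and \cite[\S6.4]{dt}).

Theorem \ref{t:tower} follows from the next statement, in which one takes for $K_1$ the fixed field of the subgroup in (b).

\begin{theorem}\label{t:finite}
Let $p\in\cP$, let $\varepsilon>0$, and let $K_1$ be a finite subextension of $K_S^{(p')}/K$. There is a number $D$ such that $\rank A(F)\le\varepsilon[F:K]$ for every finite subextension $F$ of $K_S^{(p')}/K$ that contains an abelian extension of $K_1$ of degree at least $D$.
\end{theorem}

The proof is in \S\ref{su:pf2}. The number $D$ does not depend on the degree of $F$ over the abelian extension, and $F/K$ need not be Galois.

\subsection{Rank and gonality}
The same method shows that a large rank forces a large gonality. Here we obtain an explicit saving, proved in \S\ref{su:pf3}.

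\begin{theorem}\label{t:gon}
There are constants $C,c>0$, depending only on $A$ and $S$, with the following property. If $F$ is a finite subextension of $K_S/K$ and $\gon(F)\le[F:K]/t$ with $t\ge1$, then
$$\rank A(F)\le C\,[F:K]\,\exp\Big(-\frac{c\,\log t}{\sqrt{\log t}+\log(\nu(F)+2)}\Big).$$
\end{theorem}

\subsubsection{Nilpotent extensions}
Over $\C(z)$, nilpotent extensions need no restriction on the primes.

\begin{corollary}
Let $K=\C(z)$. There are $C,c>0$ such that every finite Galois subextension $F$ of $K_S/K$ with nilpotent group $G$ satisfies
$$\rank A(F)\le C\,[F:K]\exp\big(-c\sqrt{\log|G^{ab}|}\big).$$
\end{corollary}
\begin{proof}
By \eqref{e:linear} we may assume that $M=|G^{ab}|$ is large. By Kummer theory, $F$ contains $M$ functions $\prod_{x\in S-\{\infty\}}(z-x)^{e_x}$ with distinct vectors of exponents $e_x\in\Q\cap[0,1)$. Two of these vectors differ by at most $2M^{-1/|S|}$ in each coordinate. The quotient of the two functions is non-constant, of degree at most $2|S|M^{-1/|S|}[F:K]$. Every prime dividing $|G|$ divides $M$, so $\nu(F)\le\log_2M$. Now apply Theorem \ref{t:gon}.
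\end{proof}

\subsubsection{Towers of rational function fields}
A conjecture of Ulmer \cite[\S6]{ulm17} predicts bounded ranks for non-isotrivial elliptic curves in towers of rational function fields. This is known when the Galois closures have bounded genus \cite[Proposition 6.2]{dt}. The following weaker bound applies to towers outside that class, such as the one defined by $z^2-1$.

\begin{corollary}
Let $K=\C(z)$, and let $f$ be a post-critically finite rational function of degree $d\ge2$. Put $K_n=\C(z_n)$, where $f^{\circ n}(z_n)=z$. Then $\rank A(K_n)=O(d^ne^{-c\sqrt n})$ for some $c>0$.
\end{corollary}
\begin{proof}
Take for $S$ the post-critical set of $f$. The degree of the Galois closure of $K_n/K$ divides a power of $d!$, and $\gon(K_n)=1$.
\end{proof}

\subsection{Picard numbers}
Let $\mathcal X\to X$ be a smooth projective fibred surface whose generic fibre has Jacobian $A$. Let $m_x$ be the number of components of the fibre over $x$. Theorem \ref{t:tower} and the Shioda--Tate formula give the following.

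\begin{corollary}
Let $X_n\to X$ be the layers of an \'etale Galois tower satisfying {\rm(a)} and {\rm(b)}. Then the Picard number of $\mathcal X\times_XX_n$, divided by the degree of $X_n\to X$, tends to $\sum_x(m_x-1)$.
\end{corollary}

\subsection{The method and its limits}
The de Rham class of a point of $A(F)$ stays in the Hodge filtration under all iterates of the divided Frobenius. Costa and Sert\"oz \cite{cs} use this to bound the Picard numbers of individual surfaces. Dolce and Tropeano \cite[\S4]{dt} use it modulo $p$, through the splitting of Deligne and Illusie \cite{di}, and combine it with Manin's map \cite{man} to force a drop in dimension at successive steps. These ingredients of our proof are theirs. They treat one character at a time, in a space of bounded dimension, where a drop by one is enough.

For a non-abelian cover the spaces have dimension of order $[F:K]$, and we need a drop by a fixed \emph{proportion}. This is Proposition \ref{p:key}, the main new point. It uses an auxiliary subbundle of a trivial bundle on the cover, and such subbundles are constructed in \S\ref{su:pencil} and \S\ref{su:abelian}. We do not know whether they exist when $\Gamma$ is, for example, $\mathrm{SL}_2(\Z_\ell)$. For such groups, and for $K_S$ itself, the question of \S\ref{su:problem} remains open. We do not treat isotrivial factors.

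\section{Preliminaries}\label{s:pre}

\subsection{Slopes}
For a vector bundle $\cE$ on a smooth projective curve, $\mu_{\max}(\cE)$ and $\mu_{\min}(\cE)$ denote the extreme Harder--Narasimhan slopes. We use the following standard facts. If $\mu_{\min}(\cE)>\mu_{\max}(\cE')$, then $\Hom(\cE,\cE')=0$. Pull-back by a finite separable map multiplies all slopes by the degree. Semistability is an open condition in families.

In characteristic $p$, let $\Fr$ be the absolute Frobenius and write $\cE_j=(\Fr^j)^*\cE$. Then
\begin{equation}\label{e:frob}
\mu_{\max}(\cE_j)\le p^{j-n}\mu_{\max}(\cE_n)\qquad(j\le n).
\end{equation}
For $j\ge1$ the bundle $\cE_j$ carries its canonical connection, for which the sections $\Fr^*e$ are horizontal.

\subsection{First reductions}\label{su:red}
In proving Theorems \ref{t:finite} and \ref{t:gon} we may enlarge $S$. We may also replace $K$ by a finite extension $K'$, and $F,K_1$ by $FK',K_1K'$. Indeed, this does not lower the rank, and it does not raise $[F:K]$ or $\nu(F)$. It divides the degree of the abelian extension, and the ratio $[F:K]/\gon(F)$, by at most $[K':K]$. For bounded $t$, Theorem \ref{t:gon} is just \eqref{e:linear}. Finally, we may treat the isogeny factors of $A$ separately and intersect the resulting sets $\cP$.

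So we assume that $A$ is geometrically simple and not isotrivial, that $S\neq\emptyset$, and that $A$ has good reduction on $U=X-S$. By the semistable reduction theorem \cite{kkms}, we also assume that the dual abelian scheme $\mathcal A^t\to U$ extends to a projective semistable morphism $f:\cZ\to X$.

\subsection{The Hodge bundles}
Put $\Omega=\Omega^1_X(S)$ and $\cH=R^1f_*\Omega^\bullet_{\cZ/X}(\log)$. The Gauss--Manin connection $\nabla:\cH\to\cH\otimes\Omega$ has nilpotent residues, and $\cH$ is the canonical extension of the flat bundle attached to the local system $\mathbb V=R^1f_*\Q|_U$. The Hodge subbundle $f_*\Omega^1_{\cZ/X}(\log)$ has quotient $R^1f_*\cO_\cZ$.

By \cite[4.2.6, 4.2.8]{del}, $\mathbb V$ is semisimple and the centre $E$ of $\End(\mathbb V)$ has Hodge type $(0,0)$. Hence $E$ lies in the division algebra $\End(\mathcal A^t)\otimes\Q$, and it is a number field. If $A$ is an elliptic curve, then $E=\Q$. Write $E=\Q(\vartheta)$ with $\vartheta\in\End(\mathcal A^t)$.

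The eigenspaces of $\vartheta$ on $\mathbb V_\C$ are its isotypic components. If all of them were unitary, the monodromy would be finite and $A$ would be isotrivial. So we can fix an eigenvalue $\theta$ whose eigenspace contains no non-zero unitary local system. Let $H\subset\cH$ be the $\theta$-eigenbundle and $r$ its rank. Let $\omega\subset H$ be its Hodge subbundle, and put $Q=H/\omega$. The connection induces the linear map $\kappa:\omega\to Q\otimes\Omega$.

\begin{lemma}\label{l:hodge}
No non-zero subbundle of $\omega$ is stable under $\nabla$. Moreover $\mu_{\max}(Q)\le-1/r$.
\end{lemma}
\begin{proof}
The flat hermitian form given by a polarization is definite on $\omega|_U$, so a stable subbundle of $\omega$ would be unitary. By Simpson's correspondence \cite{sim}, the Higgs bundle $(\omega\oplus Q,\kappa)$ is polystable of degree $0$, and a summand with zero Higgs field comes from a unitary local subsystem. A subbundle of $Q$ is a Higgs subbundle with zero Higgs field. So it has negative degree unless it is zero.
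\end{proof}

\subsection{Manin's operator}\label{su:manin}
\begin{lemma}
There is a differential operator $\varrho:H\otimes\Omega\to\omega$ with rational coefficients such that $\varrho\circ\nabla$ is the identity on $\omega$.
\end{lemma}
\begin{proof}
Work at the generic point, and trivialize $\Omega$ by a vector field $\partial$. Let $I$ be the set of $\lambda\in H_K^\vee$ for which some differential operator $\varrho_\lambda:H_K\to K$ satisfies $\varrho_\lambda(\nabla_\partial\gamma)=\lambda(\gamma)$ for all $\gamma\in\omega_K$. This is a $K$-subspace containing the annihilator of $\omega_K$. It is stable under $\nabla_\partial$, since $\partial\circ\varrho_\lambda-\lambda$ serves for $\nabla_\partial\lambda$. The annihilator of $I$ is thus a stable subspace of $\omega_K$, so $I=H_K^\vee$ by Lemma \ref{l:hodge}. Apply this to linear forms extending a system of coordinates on $\omega_K$.
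\end{proof}

Write $\varrho=\sum_iu_i\nabla_\partial^i$ with $u_i$ linear. Expanding $\varrho\nabla(g\gamma)=g\gamma$ for $g\in K$ and $\gamma\in\omega_K$ gives
\begin{equation}\label{e:leib}
\sum_i\binom{i+1}{l}u_i\nabla_\partial^{\,i+1-l}\gamma=\begin{cases}\gamma,&l=0,\\0,&l>0.\end{cases}
\end{equation}
Let $\cE$ be a bundle with connection on a separable cover of $X$. Substituting the tensor product connection in $\sum u_i\nabla_\partial^i$, we let $\varrho$ act on $H\otimes\Omega\otimes\cE$. The identities \eqref{e:leib}, for $\gamma$ in a basis of $\omega_K$, show that
\begin{equation}\label{e:left}
\varrho\circ\nabla=1\quad\text{on rational sections of }\omega\otimes\cE.
\end{equation}

Choose an effective divisor $\Delta$ on $X$ which bounds the poles of the coefficients of $\varrho$ and of $1-\nabla\varrho$, when these are written in terms of local generators of $\Omega^\vee$. Choose a line bundle $\cL$ of degree $a\ge\max(1,\deg\Delta)$ such that
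\begin{equation}\label{e:embed}
H(\Delta),\quad H\otimes\Omega(\Delta),\quad Q\otimes\Omega,\quad\omega^\vee\otimes\Omega\quad\text{are subsheaves of }\cL^{\oplus r}.
\end{equation}

\subsection{Reduction modulo $p$}\label{su:modp}
All these data are defined over a finitely generated subring $R\subset\C$ containing $\theta$. After localizing $R$ we may assume the following. The ring $R$ is \'etale over a polynomial ring over $\Z$. The curve $X$ is smooth over $R$, the set $S$ consists of disjoint sections, and $f$ is semistable. The relative logarithmic Hodge and de Rham cohomology sheaves are locally free, and $H$ is a direct summand of $\cH$. The inequality $\mu_{\max}(Q)\le-1/r$ and the assertions of \S\ref{su:manin} hold in every geometric fibre.

Let $\cP$ be the set of primes $p\ge5$ that split completely in $E$ and are not units in $R$. Fix $p\in\cP$, and put $\F=\overline\F_p$ and $W=W(\F)$. Take a point $R\to\F$ and lift its \'etale coordinates to algebraically independent elements of $W$. Hensel's lemma gives an embedding $R\hookrightarrow W$, under which $\theta\in\Z_p$. We extend it to an identification of $\C$ with an algebraic closure of $W[1/p]$.

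Let $F$ be a finite subextension of $K_S^{(p')}/K$, and put $N=[F:K]$. By the specialization theorem for the prime-to-$p$ fundamental group and Abhyankar's lemma \cite[XIII]{sga1}, $F$ comes from a tame cover $\pi:\cY\to X_W$. Here $\cY$ is smooth and projective over $W$, its special fibre $Y$ is connected, and the reduced preimage $S_\cY$ of $S$ is \'etale over $W$. We have $\pi^*\Omega=\Omega^1_{\cY/W}(S_\cY)$.

We keep the letters $\cH,H,\omega,Q,\Omega,\cL,\Delta$ for the pull-backs to $\cY$ and to $Y$. On $Y$ we then have
\begin{equation}\label{e:onY}
\mu_{\max}(Q)\le-N/r,\qquad\deg\Delta\le\deg\cL=aN.
\end{equation}
A local generator of $\Omega^\vee$ on $X$ lifts to one on $Y$. Hence, for a bundle $\cE$ with regular connection on $Y$, the operators $\varrho$ and $1-\nabla\varrho$ take local sections of $H\otimes\Omega\otimes\cE$ to sections with poles bounded by $\Delta$. The constants $r$ and $a$ depend neither on $p$ nor on $F$.

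\section{The iterates of Frobenius}

\subsection{Crystalline cohomology}\label{su:crys}
Put $\cZ_\cY=\cZ\times_X\cY$, with the logarithmic structure given by the fibres over $S_\cY$. We use the following facts; see \cite[4.12, 6.4]{kat}, \cite[\S2]{hk}, \cite[Theorem 6.2]{fal} and \cite[\S3]{bo}.
\begin{enumerate}
\item[(C1)] Let $\sigma$ be a lift of Frobenius, compatible with the logarithmic structure, on an open part of the formal completion of $\cY$. It gives a $\sigma$-linear horizontal endomorphism $\Phi_\sigma$ of $\cH$, which commutes with $\vartheta$. The maps for two lifts are related by Taylor's formula. On the Hodge subbundle, $\Phi_\sigma$ is divisible by $p$. Modulo $p$, the map $p^{-1}\Phi_\sigma$ embeds the Frobenius pull-back of the Hodge subbundle as a subbundle of $\cH$.
\item[(C2)] The logarithmic de Rham cohomology of $\cZ_\cY/W$ is the logarithmic crystalline cohomology of its special fibre. Its Frobenius $\Phi$ is compatible with (C1) through the Leray spectral sequence. The first Chern class of a line bundle satisfies $\Phi(c_1)=p\,c_1$.
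\end{enumerate}
The projector $\cH\to H$ is a polynomial in $\vartheta$ with coefficients in $\Q(\theta)\subset\Q_p$. So it commutes with $\Phi_\sigma$, and (C1) holds for $H$ and $\omega$.

\subsection{The divided Frobenius}
Cover $Y$ by $Y_2=Y-S_\cY$ and an affine neighbourhood $Y_1$ of $S_\cY\cap Y$. Choose $Y_1$ so that its formal lift has an \'etale coordinate $u$ with divisor $S_\cY$. Let $\sigma_1$ be the lift of Frobenius over $Y_1$ with $\sigma_1(u)=u^p$, and let $\sigma_2$ be any lift over $Y_2$. Write $\Phi_i$ for $\Phi_{\sigma_i}$, and also for $\Phi_{\sigma_i}\otimes\sigma_i^*$ on $H\otimes\Omega$. Over $Y_{12}=Y_1\cap Y_2$ put
$$h(m\,du)=\sum_{l\ge1}\Phi_1(\nabla_{d/du}^{\,l-1}m)\,\frac{(\sigma_2u-\sigma_1u)^l}{l!}.$$
By Taylor's formula, $\Phi_2-\Phi_1$ equals $h\nabla$ on $H$ and $\nabla h$ on $H\otimes\Omega$.

We compute the first hypercohomology of a two-term complex $d:\mathcal C^0\to\mathcal C^1$ with this cover. A cocycle is a triple $(\alpha_1,\alpha_2,\beta)$ with $\alpha_i\in\mathcal C^1(Y_i)$, $\beta\in\mathcal C^0(Y_{12})$ and $d\beta=\alpha_2-\alpha_1$. The coboundaries are the triples $\delta(\gamma_1,\gamma_2)=(d\gamma_1,d\gamma_2,\gamma_2-\gamma_1)$. On the de Rham cohomology of $H$ over $W$, the Frobenius is
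\begin{equation}\label{e:Phi}
\Phi(\alpha_1,\alpha_2,\beta)=(\Phi_1\alpha_1,\ \Phi_2\alpha_2,\ \Phi_2\beta+h\alpha_1).
\end{equation}

The maps $\Phi_i|_\omega$, $\Phi_i|_{H\otimes\Omega}$ and $h$ are divisible by $p$. The last two are divisible by $p^2$ on $\omega\otimes\Omega$, and the terms of $h$ with $l\ge2$ are divisible by $p^2$ everywhere. Dividing by $p$ and reducing, we obtain $p$-linear maps
$$\varphi_i:\omega\to H,\qquad\psi_i:Q\otimes\Omega\to H\otimes\Omega,\qquad\eta:Q\otimes\Omega\to H$$
over $Y_i$, $Y_i$ and $Y_{12}$ respectively. They satisfy
\begin{equation}\label{e:rel}
\psi_i\kappa=\nabla\varphi_i,\qquad\psi_2-\psi_1=\nabla\eta,\qquad\varphi_2-\varphi_1=\eta\kappa.
\end{equation}

Let $\cV$ be a subsheaf of a trivial vector bundle on $Y$. Define
\begin{align*}
\Gr(\cV_j)&=\coh^1(Y,\ \omega\otimes\cV_j\xrightarrow{\ \kappa\ }Q\otimes\Omega\otimes\cV_j)&&(j\ge0),\\
\Fil(\cV_j)&=\coh^1(Y,\ \omega\otimes\cV_j\xrightarrow{\ \nabla\ }H\otimes\Omega\otimes\cV_j)&&(j\ge1),\\
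\DR(\cV_j)&=\coh^1(Y,\ H\otimes\cV_j\xrightarrow{\ \nabla\ }H\otimes\Omega\otimes\cV_j)&&(j\ge1).
\end{align*}
Denote the natural map $\Fil(\cV_j)\to\Gr(\cV_j)$ by $x\mapsto\bar x$. By \eqref{e:onY} we have $\coh^0(Y,Q\otimes\cV_j)=0$, so there is an exact sequence
\begin{equation}\label{e:obs}
0\longrightarrow\Fil(\cV_j)\longrightarrow\DR(\cV_j)\longrightarrow\coh^1(Y,Q\otimes\cV_j).
\end{equation}

Extend $\varphi_i$ to $\omega\otimes\cV_j$ by $m\otimes v\mapsto\varphi_i(m)\otimes\Fr^*v$, and extend $\psi_i$ and $\eta$ likewise. The relations \eqref{e:rel} persist, because $\Fr^*v$ is horizontal. They show that
$$\varphi(\alpha_1,\alpha_2,\beta)=(\psi_1\alpha_1,\ \psi_2\alpha_2,\ \varphi_2\beta+\eta\alpha_1)$$
takes cocycles to cocycles, and that
\begin{equation}\label{e:cob}
\varphi\,\delta(\gamma_1,\gamma_2)=\delta(\varphi_1\gamma_1,\varphi_2\gamma_2)
\end{equation}
for all rational sections $\gamma_i$ of $\omega\otimes\cV_j$. We obtain a $p$-linear map
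$$\varphi:\Gr(\cV_j)\longrightarrow\DR(\cV_{j+1}),$$
functorial in $\cV$. It is the map of \cite{di}, with coefficients.

\begin{definition}
Put $T_0(\cV)=\Gr(\cV)$, and put $\bar x_0=x$ for $x\in T_0(\cV)$. For $j\ge1$ and $x\in T_{j-1}(\cV)$, put $x_j=\varphi(\bar x_{j-1})\in\DR(\cV_j)$. The image of $x_j$ in $\coh^1(Y,Q\otimes\cV_j)$ is the \emph{$j$th obstruction} of $x$. Let $T_j(\cV)$ be the set of $x\in T_{j-1}(\cV)$ for which it vanishes, that is, for which $x_j\in\Fil(\cV_j)$.
\end{definition}

Since $\F$ is perfect, the $T_j(\cV)$ are subspaces of $\Gr(\cV)$. They are functorial and additive in $\cV$. Write $T_j=T_j(\cO_Y)$. Let $T_j^0\subset T_j$ be the kernel of $x\mapsto x_j$, with $T^0_0=0$, and put
$$v_j=\dim T_j/T_j^0.$$
For $i\le n$ we have $T_i^0\subset T_n^0\subset T_n\subset T_i$, whence
\begin{equation}\label{e:drop}
\dim T_i/T_n\le v_i-v_n.
\end{equation}
Serre duality, \eqref{e:embed} and \eqref{e:onY} give
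\begin{equation}\label{e:v0}
v_0\le h^1(Y,\omega)+h^0(Y,Q\otimes\Omega)\le2r(aN+1)\le4arN.
\end{equation}

\subsection{The classes of points}
\begin{proposition}\label{p:lower}
For every $n$ we have $\rank A(F)\le[E:\Q]\,v_n$.
\end{proposition}
\begin{proof}
Let $\cY^\circ=\cY-S_\cY$, and let $\ell\ne p$ be a prime. The Kummer maps embed $A(F)/\ell^mA(F)$ into $\coh^1(\cY^\circ_\C,A[\ell^m])$. The sheaf $A[\ell^m]$ is locally constant on $\cY^\circ$ and tame along $S_\cY$. Hence the absolute Galois group of $W[1/p]$ acts trivially on this cohomology group \cite[XIII]{sga1}. As $A(F)$ is finitely generated, each of its points has a non-zero multiple defined over the function field of $\cY$.

Such a point $P$ gives a line bundle on $\mathcal A^t\times_U\cY^\circ[1/p]$, rigidified along the zero section. \'Etale locally, $\cZ_\cY$ is given by an equation $z_1\cdots z_j=u^e$ with $p\nmid e$, so it is a quotient of a regular scheme by a finite group. A power of our line bundle therefore extends to $\cZ_\cY$. Its Chern class vanishes on the smooth fibres, and $\coh^2(\cY^\circ(\C),\C)=0$. After dividing by the power, the Leray spectral sequence gives a class
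$$c(P)\in\coh^1(\cY,\ \cH\to\cH\otimes\Omega)[1/p].$$
By (C2) we have $\Phi\,c(P)=p\,c(P)$. The image of $c(P)$ in $\coh^1(\cY,R^1f_*\cO)[1/p]$ is zero, because this space embeds in $\coh^2(\cZ_\cY,\cO)[1/p]$, where Chern classes vanish.

Over $\C$, the class $c(P)$ is, up to a fixed non-zero factor, the coboundary of $P$ for the exponential sequence
$$0\to R^1f_*\Z\to R^1f_*\cO\to\Pic^0(\mathcal A^t)\to0$$
on $\cY^\circ(\C)$. In particular, $c$ extends to an $E$-linear map on $A(F)\otimes\Q$. This map is injective. Indeed, if the coboundary of $P$ vanishes, then $P=\exp(w)$ for a holomorphic section $w$. Each $\exp(w/m)$ is a section of the finite \'etale cover $[m]^{-1}(P)$, and hence is algebraic. So $P$ is divisible in $A(F)$, and $P=0$. It follows that the $\theta$-components of the classes $c(P)$ span a $W[1/p]$-space $V$ of dimension $\rank A(F)/[E:\Q]$. This space has a basis fixed by $p^{-1}\Phi$.

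Put $\Lambda=\coh^1(\cY,H\to H\otimes\Omega)$ and $\Lambda^1=\coh^1(\cY,\omega\to H\otimes\Omega)$. Since $\coh^0(Y,Q)=0$, a horizontal section of $H$ on $Y$ lies in $\omega$, and it vanishes by \eqref{e:left}. Hence $\Lambda$ and $\coh^1(\cY,Q)$ are torsion-free, and $\Lambda^1$ is a saturated submodule of $\Lambda$. So the lattice $M=V\cap\Lambda$ lies in $\Lambda^1$, and $M/pM$ embeds in $\Fil(\cO_Y)$.

By \eqref{e:Phi}, $p^{-1}\Phi$ maps $\Lambda^1$ into $\Lambda$ and reduces to $x\mapsto\varphi(\bar x)$. In particular it maps $M$ into itself. It maps some lattice of $V$ onto itself, so comparing indices shows that it is bijective on $M$. Thus $x\mapsto\varphi(\bar x)$ is a bijection of $M/pM$. Therefore $x\mapsto\bar x$ embeds $M/pM$ into $T_n/T_n^0$.
\end{proof}

\section{Test bundles}

\subsection{The definition}
Let $k\ge0$ and $n\ge2k+1$ be integers. Put
$$d=8arp^k,\qquad b=d+1.$$

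\begin{definition}
An \emph{$(n,k)$-test} on $Y$ is an exact sequence of vector bundles
$$0\longrightarrow\cV\longrightarrow\cO_Y^{\,bs}\longrightarrow\cN\longrightarrow0,\qquad s=\rank\cV\ge1,$$
such that
$$-5ap^kN<\mu_{\min}(\cV_n)\le\mu_{\max}(\cV_n)<-ap^kN\quad\text{and}\quad\mu_{\max}(\cN_n)<N/r.$$
\end{definition}

The definition makes sense for any separable cover $Y\to X_\F$ of degree $N$. A test pulls back to a test on every further separable cover. This is why our bounds are uniform in $F$.

\subsection{The main inequality}
Fix an $(n,k)$-test on $Y$.

\begin{lemma}\label{l:polar}
The space $\{x_n\mid x\in T_n(\cV)\}$ has dimension at most $arsN/p^{k+1}$.
\end{lemma}
\begin{proof}
Let $n-k\le j\le n$. By \eqref{e:frob} we have $\mu_{\max}(\cV_j)<-ap^{j-n+k}N$. By \eqref{e:embed} and \eqref{e:onY} it follows that
\begin{align}
\coh^0(Y,H\otimes\Omega(\Delta)\otimes\cV_j)&=0,\label{e:van1}\\
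\coh^0(Y,H(p\Delta)\otimes\cV_j)&=0\qquad\text{if }j>n-k.\label{e:van2}
\end{align}

Let $(\alpha_1,\alpha_2,\beta)$ represent a class in $\Fil(\cV_j)$. Put $\gamma_i=\varrho\alpha_i$, a section of $\omega(\Delta)\otimes\cV_j$ over $Y_i$. By \eqref{e:left} we have $\gamma_2-\gamma_1=\beta$. So the sections $\alpha_i-\nabla\gamma_i$ glue, and they vanish by \eqref{e:van1}. The cocycle therefore equals $\delta(\gamma_1,\gamma_2)$. The polar parts of the $\gamma_i$ agree on $Y_{12}$. They depend only on the class, linearly, and they vanish only if the class is zero. We call them the polar parts of the class.

At a point $y\in Y$ with uniformizer $z$, let $o$ be the order of the pole of the class. Then $o\le\ord_y\Delta$. If $o>0$, the operator $\nabla_{z\,d/dz}$ acts on the leading coefficient of $\gamma_i$ as $-o$ plus a nilpotent operator. Since $\nabla\gamma_i=\alpha_i$ has no pole, $p$ divides $o$.

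Now let $x\in T_n(\cV)$ and $n-k\le j<n$. Represent $x_j$ by $\delta(\gamma_1,\gamma_2)$ and $x_{j+1}$ by $\delta(\gamma_1',\gamma_2')$ as above. By \eqref{e:cob}, there are regular sections $\epsilon_i$ of $H\otimes\cV_{j+1}$ over $Y_i$ such that
$$\delta(\varphi_1\gamma_1,\varphi_2\gamma_2)=\delta(\gamma_1',\gamma_2')+\delta(\epsilon_1,\epsilon_2).$$
So the sections $\varphi_i\gamma_i-\gamma_i'-\epsilon_i$ glue, and they vanish by \eqref{e:van2}. By the last assertion of (C1), $\varphi_i$ multiplies orders of poles by exactly $p$. At each point, the order of the pole of $x_{j+1}$ is therefore $p$ times that of $x_j$.

Consequently the order of the pole of $x_{n-k}$ at $y$ is a multiple of $p$ not exceeding $p^{-k}\ord_y\Delta$. Each positive order that can occur contributes at most $rs$ dimensions of polar parts. So the classes $x_{n-k}$ form a space of dimension at most $rs\deg\Delta/p^{k+1}$. Finally, $x_n$ is a semilinear function of $x_{n-k}$.
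\end{proof}

\begin{proposition}\label{p:key}
If $Y$ has an $(n,k)$-test, then
$$v_n\le b\,(v_{n-2k-1}-v_n)+\frac{11\,arN}{p^{k+1}}.$$
\end{proposition}
\begin{proof}
Put $i=n-2k-1$. Choose $s$ of the $bs$ coordinates so that the resulting map $\iota:\cV\to\cO_Y^s$ is injective. Its cokernel $\mathcal T$ is a torsion sheaf of length
$$\lambda=-\deg\cV<5ap^{k-n}sN,$$
and $(\Fr^j)^*\mathcal T$ has length $p^j\lambda$. Let $e_j$ be the codimension of $\iota(T_j(\cV))$ in $T_j^{\oplus s}$.

The cokernel of $\Gr(\cV)\to\Gr(\cO_Y^s)$ embeds in the first hypercohomology of $\omega\otimes\mathcal T\to Q\otimes\Omega\otimes\mathcal T$. Hence $e_0\le r\lambda$. For $j\ge1$, let $T'$ be the space of $x\in T_{j-1}(\cV)$ with $\iota(x)\in T_j^{\oplus s}$. Then $\iota(T')$ has codimension at most $e_{j-1}$ in $T_j^{\oplus s}$. The $j$th obstruction of an element of $T'$ lies in the kernel of
$$\coh^1(Y,Q\otimes\cV_j)\longrightarrow\coh^1(Y,Q)^{\oplus s},$$
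which has dimension at most $rp^j\lambda$. Thus $e_j\le e_{j-1}+rp^j\lambda$, and
\begin{equation}\label{e:ei}
e_i\le2rp^i\lambda\le10\,arsN/p^{k+1}.
\end{equation}

For the remaining steps we use all $bs$ coordinates. Let $j\le n$. By \eqref{e:frob} and \eqref{e:onY} we have $\mu_{\max}(\cN_j)<N/r\le\mu_{\min}(Q^\vee)$. So $\coh^0(Y,Q\otimes\cN_j)=0$, and the map
$$\coh^1(Y,Q\otimes\cV_j)\longrightarrow\coh^1(Y,Q)^{\oplus bs}$$
is injective. Suppose that $x\in T_i(\cV)$ has image in $T_n^{\oplus bs}$. Then its obstructions vanish successively for $j=i+1,\dots,n$. Hence $T_n(\cV)$ is the kernel of $T_i(\cV)\to(T_i/T_n)^{\oplus bs}$. By \eqref{e:drop}, its codimension in $T_i(\cV)$ is at most $bs(v_i-v_n)$.

It follows that $\iota(T_n(\cV))$ has codimension at most $e_i+bs(v_i-v_n)$ in $T_i^{\oplus s}$, and a fortiori in $T_n^{\oplus s}$. The image of $T_n^{\oplus s}$ under $x\mapsto x_n$ has dimension $sv_n$. The image of $\iota(T_n(\cV))$ is bounded by Lemma \ref{l:polar}. Thus
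$$sv_n\le e_i+bs(v_i-v_n)+arsN/p^{k+1}.$$
Insert \eqref{e:ei} and divide by $s$.
\end{proof}

\begin{corollary}\label{c:iterate}
Let $m\ge0$, and suppose that $Y$ has a $(j(2k+1),k)$-test for each $j=1,\dots,m$. Then
$$\rank A(F)\le[E:\Q]\,arN\Big(\frac{11}{p^{k+1}}+4\Big(\frac b{b+1}\Big)^m\Big).$$
\end{corollary}
\begin{proof}
Put $w_j=v_{j(2k+1)}-11arN/p^{k+1}$. Proposition \ref{p:key} says that $(b+1)w_j\le b\,w_{j-1}$. Now use \eqref{e:v0} and Proposition \ref{p:lower}.
\end{proof}

\subsection{Tests from pencils}\label{su:pencil}
\begin{lemma}\label{l:pencil}
If $Y$ has a non-constant rational function of degree at most $N/(2rp^n)$, then it has an $(n,k)$-test.
\end{lemma}
\begin{proof}
A suitable power $g$ of the function satisfies $N/(4r)\le p^n\deg g\le N/(2r)$. The monomials of degree $d$ give an exact sequence on $\mathbb P^1$:
\begin{equation}\label{e:pencil}
0\longrightarrow\cO(-d)\longrightarrow\cO^{\,b}\longrightarrow\cO(1)^{\oplus d}\longrightarrow0.
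\end{equation}
Pull it back by $g$. Then $\cV_n$ is a line bundle of degree between $-4ap^kN$ and $-2ap^kN$, and $\cN_n$ is a sum of line bundles of degree at most $N/(2r)$.
\end{proof}

\subsection{Tests from characters}\label{su:abelian}
A large abelian cover need not come with a function of small degree. It does, however, nearly trivialize many line bundles of the base. We construct a sequence on the base whose middle term is a sum of line bundles, and then move these line bundles. The construction is related to Raynaud's bundles \cite{ray} and to continuous global generation \cite{pp}.

Fix a connected separable cover $X'\to X_\F$ of degree $N'$. Let $J$ be the Jacobian of $X'$, and let $S'$ be the preimage of $S$.

\begin{lemma}\label{l:move}
Let $B\subset J$ be a non-zero abelian subvariety. There are an integer $s\ge1$ and a non-empty open set $O\subset B^{bs}$ with the following property. For each $(L_1,\dots,L_{bs})\in O(\F)$ there is an exact sequence of vector bundles on $X'$,
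$$0\longrightarrow\cV'\longrightarrow L_1\oplus\dots\oplus L_{bs}\longrightarrow\cN'\longrightarrow0,\qquad\rank\cV'=s,$$
in which $\cV'_n$ is semistable of slope in $[-4ap^kN',-2ap^kN']$, and $\cN'_n$ is semistable of slope at most $N'/(2r)$.
\end{lemma}
\begin{proof}
Choose a morphism $g:X'\to B^t$ to the dual of $B$ such that $g^*:B=\Pic^0(B^t)\to J$ is the inclusion. It is not constant. Let $\Theta$ be a symmetric very ample line bundle on $B^t$. Choose a large integer $m$ prime to $p$, and then replace $\Theta$ by a power, so that
$$\frac{N'}{4r}\le\frac{p^n\deg g^*\Theta}{m^2}\le\frac{N'}{2r}.$$
Let $q:X_m\to X'$ be the pull-back of $[m]:B^t\to B^t$, and let $g_m:X_m\to B^t$ be the other projection. The cover $q$ is \'etale and Galois, of degree $s=m^{2\dim B}$. It is connected because $g^*$ is injective. Since $[m]^*\Theta\simeq\Theta^{m^2}$, we have $\deg g_m^*\Theta=s\deg g^*\Theta/m^2$.

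Choose two sections of $\Theta$ with no common zero on $g_m(X_m)$. Their monomials of degree $d$ define a map $\Theta^{-d}\to\cO^{\,b}$. Pushing it forward by $[m]$ gives a map
\begin{equation}\label{e:special}
\cE:=[m]_*\Theta^{-d}\longrightarrow\bigoplus_{L\in B[m]}L^{\oplus b}.
\end{equation}
By \eqref{e:pencil}, its pull-back to $X'$ embeds $\cV':=g^*\cE=q_*g_m^*\Theta^{-d}$ as a subbundle, with quotient $(q_*g_m^*\Theta)^{\oplus d}$. The direct image of a line bundle under $q$ is semistable, because its pull-back by $q$ is a sum of line bundles of equal degree. Also, $q_*$ commutes with $\Fr^*$. So this sequence has the required slopes and semistability.

For $L\in B$ we have $\Hom(\cE,L)=\coh^0(B^t,\Theta^d\otimes[m]^*L)$, and these spaces form a vector bundle over $B$. Hence the maps $\cE\to L_1\oplus\dots\oplus L_{bs}$, with varying $L_l$, are parametrized by a vector bundle over $B^{bs}$. Consider the maps whose pull-back embeds $\cV'$ as a subbundle, with quotient $\cN'$ such that $\cN'_n$ is semistable. They form an open set, which contains \eqref{e:special}. The slope of $\cN'$ is constant on it. Take for $O$ its image in $B^{bs}$.
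\end{proof}

\begin{proposition}\label{p:abelian}
There is a number $D$, depending on $X'$, $n$ and $k$, with the following property. Every connected abelian cover $Y\to X'$ that is unramified outside $S'$, and whose degree is prime to $p$ and at least $D$, has an $(n,k)$-test.
\end{proposition}
\begin{proof}
Suppose not. Let $\pi_i:Y^{(i)}\to X'$ be such covers without a test, whose groups $G_i$ have orders tending to infinity.

A character $\chi:G_i\to\F^\times$ has a non-zero eigenfunction on $Y^{(i)}$, unique up to multiplication by a function on $X'$. Write its divisor as $\pi_i^*(R_\chi+E_\chi)$. Here $R_\chi$ is an integral divisor, and $E_\chi$ is a $\Q$-divisor supported on $S'$ with coefficients in $[-\frac12,\frac12)$. Let $|\chi|$ be the largest absolute value of these coefficients, and put $L_\chi=\cO(R_\chi)$. Then
\begin{equation}\label{e:nearly}
\pi_i^*L_\chi\simeq\cO(-\pi_i^*E_\chi).
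\end{equation}
If $|\chi|<1/|S'|$, then $L_\chi$ has degree zero. If $|\chi|,|\chi'|<1/4$, then $L_{\chi\chi'}\simeq L_\chi\otimes L_{\chi'}$.

Fix a non-principal ultrafilter on the indices $i$, and say ``almost all'' with respect to it. Let ${}^*\F$ be the corresponding ultrapower of $\F$, an algebraically closed field. In the ultraproduct of the character groups, let $\Xi$ be the subgroup of sequences $(\chi_i)$ with $|\chi_i|\to0$ along the ultrafilter. By the pigeonhole principle, at least $|G_i|^{1/2}$ characters of $G_i$ satisfy $|\chi|\le\lfloor|G_i|^{1/(2|S'|)}\rfloor^{-1}$. So $\Xi$ is infinite. The rule $(\chi_i)\mapsto(L_{\chi_i})$ defines a homomorphism $\Xi\to J({}^*\F)$.

This homomorphism is injective. Indeed, a non-trivial element of its kernel would give, for almost all $i$, a non-constant function on $Y^{(i)}$ with divisor $\pi_i^*E_{\chi_i}$. Its degree is at most $|S'|\,|\chi_i|\,|G_i|$, so Lemma \ref{l:pencil} would give a test.

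The Zariski closure of the image is therefore an algebraic subgroup of positive dimension. Abelian subvarieties are rigid, so its identity component comes from a non-zero abelian subvariety $B\subset J$ over $\F$. The image of $\Xi$ meets $B({}^*\F)$ in a Zariski dense subgroup. Take $s$ and $O$ from Lemma \ref{l:move}. Then some $bs$-tuple of elements of $\Xi$ maps into $O({}^*\F)$. As $O$ is defined over $\F$, we can find an index $i$ and characters $\xi_1,\dots,\xi_{bs}$ of $G_i$ such that
$$(L_{\xi_1},\dots,L_{\xi_{bs}})\in O(\F),\qquad\max_l|\xi_l|<\frac1{2rp^n|S'|}.$$

Put $Y=Y^{(i)}$ and $N=N'|G_i|$. There is an effective divisor $D_0$ on $Y$ such that $-D_0\le\pi_i^*E_{\xi_l}\le D_0$ for all $l$, and $p^n\deg D_0<N/(2r)$. By \eqref{e:nearly}, the sequence of Lemma \ref{l:move} pulls back to
$$0\longrightarrow\pi_i^*\cV'\longrightarrow\bigoplus_l\cO_Y(-\pi_i^*E_{\xi_l})\longrightarrow\pi_i^*\cN'\longrightarrow0.$$
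Let $\cV\subset\cO_Y^{\,bs}$ be the subbundle with the same generic fibre as $\pi_i^*\cV'$, and let $\cN$ be the quotient. We have inclusions of bundles of equal rank
$$\pi_i^*\cV'(-D_0)\subset\cV\subset\pi_i^*\cV'(D_0),\qquad\cN\subset\pi_i^*\cN'(D_0).$$
So the slopes of $\cV_n$ lie at distance less than $N/(2r)$ from $[-4ap^kN,-2ap^kN]$, and $\mu_{\max}(\cN_n)<N/r$. This is an $(n,k)$-test on $Y^{(i)}$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}
We keep the reductions of \S\ref{su:red}.

\subsection{The proof of Theorem \ref{t:finite}}\label{su:pf2}
Choose first $k$ and then $m$ so that
$$[E:\Q]\,ar\Big(\frac{11}{p^{k+1}}+4\Big(\frac b{b+1}\Big)^m\Big)\le\varepsilon.$$
Let $X'\to X_\F$ be the reduction of the cover attached to $K_1$. Let $D$ be the largest of the numbers given by Proposition \ref{p:abelian} for $n=j(2k+1)$ and $1\le j\le m$.

Suppose that $F$ contains an abelian extension of $K_1$ of degree at least $D$. The reduction of that extension is a connected abelian cover of $X'$ of the same degree, so it has the $m$ tests required in Corollary \ref{c:iterate}. They pull back to $Y$, and the corollary gives $\rank A(F)\le\varepsilon N$. This proves Theorem \ref{t:finite}, and with it Theorem \ref{t:tower}.\qed

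\subsection{The proof of Theorem \ref{t:gon}}\label{su:pf3}
By \eqref{e:linear} we may assume that $t$ is large. Put $x=\max(e^{\sqrt{\log t}},\nu(F)+2)$. By Chebotarev's theorem, $\cP$ has more than $x$ elements in $[x,x^2]$. So we can choose $p\in\cP\cap[x,x^2]$ such that $F\subset K_S^{(p')}$. Then
$$\frac1p\le e^{-\sqrt{\log t}},\qquad\log p\le2\big(\sqrt{\log t}+\log(\nu(F)+2)\big).$$

By semicontinuity, $Y$ has a non-constant function of degree at most $\gon(F)\le N/t$. By Lemma \ref{l:pencil}, it has an $(n,0)$-test for
$$1\le n\le m:=\Big\lfloor\frac{\log(t/2r)}{\log p}\Big\rfloor.$$
For $k=0$ the number $b=8ar+1$ does not depend on $p$. Hence Corollary \ref{c:iterate} gives
$$\rank A(F)\le C'N\Big(\frac1p+\exp\Big(-\frac{c'\log t}{\log p}\Big)\Big),$$
with constants $C',c'>0$ depending only on $A$ and $S$. The theorem follows from the two bounds on $p$.\qed

\end{document}
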